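\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{Wb}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\osc}{osc}

\title[On the random vehicle routing problem]{On the random vehicle routing problem with arbitrary capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
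We study the minimum distance needed to serve $n$ i.i.d.\ random points of $\R^d$, $d\ge2$, from a depot, with vehicles that serve at most $k$ points each. The points may have any density with bounded support. Haimovich and Rinnooy Kan found the leading order in the plane when $k$ is much smaller or much larger than $n^{1/d}$. We settle the remaining case: if $k/n^{1/d}$ has a positive finite limit, the rescaled cost converges almost surely to the value of a variational problem. For $1\ll k\ll n^{1/d}$ we prove that the two-term formula proposed by Daganzo holds with a universal constant. We also give a polynomial-time algorithm whose approximation ratio tends to one almost surely, uniformly in $k$. The proofs adapt the Dirichlet--Neumann bracketing used by Ambrosio, Goldman and Trevisan for random matching.
\end{abstract}

\maketitle

\section{Introduction}

The capacitated vehicle routing problem goes back to Dantzig and Ramser \cite{DR} and is one of the basic models of operations research. In its Euclidean version with unit demands, one is given a finite set $P\subseteq\R^d$ of customers, a depot at the origin and a capacity $k\ge1$. A route is a closed path through the depot that serves at most $k$ of the customers lying on it. We write $V_k(P)$ for the least total length of a family of routes serving every customer.

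Two simpler quantities govern $V_k(P)$. One is the length $\TSP(P)$ of a shortest closed tour through $P\cup\{0\}$. The other is the radial cost $\Rad_k(P)=\frac2k\sum_{z\in P}|z|$. By \cite{HRK,AG},
\begin{equation}\label{eq:hrk}
\max\{\Rad_k(P),\TSP(P)\}\le V_k(P)\le\Rad_k(P)+\TSP(P).
\end{equation}
The upper bound comes from \emph{tour partitioning}: follow a tour and insert a round trip to the depot at every $k$-th customer, using the best of the $k$ possible offsets.

We take $P=\cX_n=\{X_1,\dots,X_n\}$, where the $X_i$ are i.i.d.\ with a density $\rho$ of bounded support. The theorem of Beardwood, Halton and Hammersley \cite{BHH,St} gives a constant $\beta=\beta(d)>0$ such that, almost surely,
\begin{equation}\label{eq:bhh}
\lim_{n\to\infty}\frac{\TSP(\cX_n)}{n^{1-1/d}}=\beta\int\rho^{1-1/d}.
\end{equation}
The radial cost is of order $n/k$. Hence \eqref{eq:hrk} determines the leading order of $V_k(\cX_n)$ if $k\ll n^{1/d}$ or $k\gg n^{1/d}$, as Haimovich and Rinnooy Kan \cite{HRK} showed in the plane. Three questions are not answered by this argument.

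The first is whether an analogue of \eqref{eq:bhh} holds when $k$ is of order $n^{1/d}$. The two sides of \eqref{eq:hrk} then differ by a constant factor. The theory of subadditive Euclidean functionals \cite{St,Yu} does not apply directly, because a vehicle collects its load over a macroscopic distance, so that the capacity couples distant regions.

The second is algorithmic. Karp \cite{Ka} showed that random travelling salesperson instances can be solved in polynomial time with vanishing relative error. It was asked in \cite{HRK} whether tour partitioning remains effective in the intermediate range of $k$, and Mathieu and Zhou \cite{MZ} proved that its ratio stays away from one for $k=\sqrt n$. For uniform points in a square and arbitrary $k$, the ratio achievable with high probability was lowered from $2$ to $1.995$ in \cite{BDO}, to $1.915$ in \cite{MZ}, and to $1.55$ by Nie and Zhou \cite{NZ}, who conjectured that their algorithm achieves $1+\eps$. We know of no better polynomial-time guarantee. In quasi-polynomial time, $1+\eps$ is achievable on every planar instance \cite{DM}.

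The third concerns the range $1\ll k\ll n^{1/d}$. For uniform points in a planar region $\Omega$, Daganzo \cite{Da} estimated the length of a particular strategy and obtained
\begin{equation}\label{eq:daganzo}
V_k(\cX_n)\approx\Rad_k(\cX_n)+0.57\sqrt{n|\Omega|}.
\end{equation}
This is a standard tool in logistics. Lower bounds that improve on the radial cost appear in \cite{BDO,MZ}, but to our knowledge the optimum has not been shown to satisfy \eqref{eq:daganzo} with any constant.

\subsection*{Main results}
We answer the three questions. Throughout, $d\ge2$ and $\rho$ is an arbitrary probability density on $\R^d$ with bounded support.

To describe the limit in the critical range, fix $\kappa\in(0,\infty)$. A \emph{schedule} is a Lipschitz curve $\gamma=(x,q):[0,1]\to\R^d\times[0,\kappa]$ with $x(0)=x(1)=0$, $q(0)=0$ and $q$ nondecreasing. It records the position and the load of a vehicle. A \emph{plan} $\pi\in\Pi(\rho,\kappa)$ is a finite Borel measure on schedules with a common Lipschitz bound, such that
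\begin{equation}\label{eq:plan}
\iint_0^1\varphi(x(a))\,\dot q(a)\,da\,d\pi(\gamma)=\int\varphi\rho\qquad\text{for all }\varphi\in C(\R^d).
\end{equation}
Let $W=\R^d\times[0,\infty)$, with elements $w=(v,r)$, and let $\cM$ be the set of finite measures on $W$ with bounded support. Let $\nu$ be the image of $da\otimes\pi$ under $(a,\gamma)\mapsto(x(a),\dot\gamma(a))$. We decompose
\begin{equation}\label{eq:nu}
\nu=dx\otimes\sigma_x+\nu^\perp,
\end{equation}
where $\sigma_x\in\cM$ and the first marginal of $\nu^\perp$ is singular with respect to Lebesgue measure. Thus $\sigma_x$ describes the velocities and loading rates of the vehicles passing through $x$. In Section~\ref{sec:cell} we define, by a cell problem, a function $\Psi:\cM\to[0,\infty]$ that depends only on $d$. We set
\[
\cE(\pi)=\int\Psi(\sigma_x)\,dx+\int|v|\,d\nu^\perp .
\]

\begin{theorem}\label{thm:critical}
If $k_n/n^{1/d}\to\kappa\in(0,\infty)$, then almost surely
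\[
\lim_{n\to\infty}\frac{V_{k_n}(\cX_n)}{n^{1-1/d}}=\Phi(\rho,\kappa):=\inf_{\pi\in\Pi(\rho,\kappa)}\cE(\pi)\in(0,\infty).
\]
\end{theorem}

Below the critical range we obtain the second term of the expansion. The case $d=2$, $k=\infty$ of the next result is a rigorous form of \eqref{eq:daganzo}. We make no claim about the numerical value of the constant.

\begin{theorem}\label{thm:daganzo}
There are constants $\alpha_k\in(0,\beta]$, $k\in\{2,3,\dots,\infty\}$, depending only on $k$ and $d$, such that the following holds. If $k_n\to k$ and $k_n/n^{1/d}\to0$, then almost surely
\[
V_{k_n}(\cX_n)=\frac2{k_n}\sum_{i=1}^n|X_i|+\alpha_k\,n^{1-1/d}\int\rho^{1-1/d}+o(n^{1-1/d}).
\]
Moreover $\alpha_k\to\alpha_\infty$ as $k\to\infty$.
\end{theorem}

The three ranges of $k$ join continuously.

\begin{corollary}\label{cor:all}
There is a continuous function $\delta_\rho:[0,\infty]\to\R$, with $\delta_\rho(0)=\alpha_\infty\int\rho^{1-1/d}$ and $\delta_\rho(\infty)=\beta\int\rho^{1-1/d}$, such that if $k_n\to\infty$ and $k_n/n^{1/d}\to\kappa\in[0,\infty]$, then almost surely
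\[
V_{k_n}(\cX_n)=\Rad_{k_n}(\cX_n)+(\delta_\rho(\kappa)+o(1))\,n^{1-1/d}.
\]
\end{corollary}

Our upper bound is constructive, and this gives the analogue of Karp's theorem. We use the real-number model in which arithmetic operations, roots and comparisons have unit cost.

\begin{theorem}\label{thm:algorithm}
For each $d$ there is a deterministic polynomial-time algorithm which, given $P$ and $k$, returns a feasible family of routes, and whose output length $\mathrm{ALG}_k(P)$ satisfies, for every $\rho$,
\[
\lim_{n\to\infty}\ \max_{1\le k\le n}\frac{\mathrm{ALG}_k(\cX_n)}{V_k(\cX_n)}=1\qquad\text{almost surely.}
\]
\end{theorem}

\subsection*{Idea of the proof}
We take our strategy from the work of Ambrosio, Goldman and Trevisan \cite{AGT} on random matching. They bracket the cost between two sums of local problems, one with relaxed and one with strict boundary conditions. They prove that the two have the same asymptotics on a cube, and pay for the mismatch between cubes with a negligible transport term. Earlier forms of this method are in \cite{BB,Yu}. For a recent comparison of boundary conditions in matching, see \cite{HW}.

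In our problem a cube containing about $L^d$ customers is crossed by about $L^{d-1}$ vehicles, each with its own remaining capacity. Reconnecting them arbitrarily between cubes would cost as much as the main term. We therefore cut the routes into legs and record the starting point, displacement and load of each leg. In the \emph{free} local problem the legs are arbitrary, and we charge for the distance between their statistics and a prescribed measure. The distance is the boundary transport distance of Figalli and Gigli \cite{FG}, also used in \cite{AGT}, but here it acts on the space of legs. In the \emph{pinned} problem every endpoint is prescribed. Solutions restrict to the free problem, and pinned solutions can be concatenated.

The main step is to pass from one problem to the other while joining short legs into much longer ones. This requires the starting points of both the short and the long legs to be evenly spread, which we achieve with a staggered lattice (Lemma~\ref{lem:lattice}). The lower bound in Theorem~\ref{thm:critical} then follows by the blow-up method of Fonseca and M\"uller \cite{FM}. A related homogenization result, for minimum-cost flows on random graphs, is in \cite{GMP}. Describing traffic by measures on curves is borrowed from congested transport \cite{CJS}.

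For Theorem~\ref{thm:daganzo} we subtract the radial cost and bracket the remainder on cubes whose side, in units of the distance between customers, is a large multiple of $k$. This gives a constant for each $k$. Theorem~\ref{thm:critical} is what prevents these constants from oscillating as $k\to\infty$.

\subsection*{Further questions}
\begin{enumerate}
\item We obtain no rate of convergence, and the algorithm is of theoretical interest only. A quantitative version of Proposition~\ref{prop:cell} would be a first step towards a rate.
\item Theorem~\ref{thm:algorithm} does not decide whether the particular sweep algorithm of \cite{NZ} is nearly optimal. This is related to whether $\Phi(\rho,\kappa)$ can be approached by plans that move along rays.
\item It would be useful to know how close $\alpha_\infty$ is to $0.57$ when $d=2$.
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects notation and elementary estimates. Section~\ref{sec:cell} compares the free and pinned problems and defines $\Psi$. Theorem~\ref{thm:critical} is proved in Section~\ref{sec:critical}, Theorem~\ref{thm:daganzo} and Corollary~\ref{cor:all} in Section~\ref{sec:daganzo}, and Theorem~\ref{thm:algorithm} in Section~\ref{sec:algorithm}.

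\section{Notation and preliminary results}\label{sec:prelim}

Cubes are half-open, $Q_L=[0,L)^d$, and $|E|$ is the Lebesgue measure of $E$. We write $\Delta_k=V_k-\Rad_k\ge0$. Both $V_k$ and $\Delta_k$ are subadditive over disjoint unions. In all limits, $n$ may be restricted to an infinite set of integers.

\subsection{Rescaling and concentration}
Fix $R$ such that $\rho$ vanishes outside the ball $B_R$. We put
\[
N=n^{1/d},\qquad P_n=N\cX_n,
\]
so that $V_k(\cX_n)/n^{1-1/d}=V_k(P_n)/n$. Any $m$ points of the unit cube lie on a tour of length at most $C_dm^{1-1/d}$, see \cite{St}. With \eqref{eq:hrk} this gives, for $S\subseteq P_n$ and $C=C(d,R)$,
\begin{equation}\label{eq:pool}
\Delta_k(S)\le\TSP(S)\le Cn\,(\#S/n)^{1-1/d},\qquad \Rad_k(S)\le 2RN\,\#S/k .
\end{equation}
In particular, almost sure limits of $\Delta_k(P_n)/n$ are also limits in mean.

\begin{lemma}\label{lem:lln}
Let $H_n$ be measurable functions of finite subsets of $\R^d$ that change by at most $c$ when one point is added. Let $\tilde\rho\ge0$ be integrable, and let $\eta_n$ be a Poisson process with intensity $\tilde\rho(x/N)\,dx$. Then almost surely
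\[
\limsup_{n\to\infty}\frac1n\big|H_n(P_n)-\EE H_n(\eta_n)\big|\le c\,\|\rho-\tilde\rho\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The bounded differences inequality and the Borel--Cantelli lemma give $H_n(P_n)-\EE H_n(P_n)=o(n)$ almost surely. Replacing the sample size by a Poisson variable of mean $n$ adds or removes at most $\sqrt n$ points on average. The resulting process can be coupled with $\eta_n$ so that their symmetric difference has $n\|\rho-\tilde\rho\|_{L^1}$ points on average.
\end{proof}

\subsection{Boundary transport between orders}
Fix an integer $A\ge1$, which will be the price of an unserved customer, and write $\|(v,r)\|=|v|+A|r|$. An \emph{order} is a point $(x,w)=(x,v,r)\in\R^d\times W$. It asks a vehicle to go from $x$ to $x+v$ and to serve $r$ customers on the way. The distance between two orders is $2|x-x'|+\|w-w'\|$. For finite measures $\theta,\theta'$ on orders, with bounded support and possibly different masses, let
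\[
\Wb(\theta,\theta')=\sup\Big\{\int f\,d(\theta-\theta')\ :\ f\text{ is $1$-Lipschitz},\ f(\cdot,0)=0\Big\}.
\]
This is a seminorm of $\theta-\theta'$, and $\Wb(\theta,0)=\int\|w\|\,d\theta$. By the Arzel\`a--Ascoli theorem, it is continuous under weak convergence of measures supported in a fixed compact set.

We identify a finite list of orders with its counting measure. For two lists, $\Wb$ is the least cost of a partial matching, where a matched pair costs its distance and an unmatched order costs $\|w\|$. To see this, collapse $\{w=0\}$ to one point, pad both lists with copies of that point, and apply Kantorovich--Rubinstein duality and Birkhoff's theorem.

For $\sigma,\sigma'\in\cM$ we define $\Wb(\sigma,\sigma')$ in the same way, using functions of $w$ alone. With $\rho_\sigma=\int r\,d\sigma$, we have
\begin{equation}\label{eq:dens}
A|\rho_\sigma-\rho_{\sigma'}|\le\Wb(\sigma,\sigma').
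\end{equation}
We call $\sigma$ \emph{simple} if it is a finite sum of atoms with rational weights, at rational points with $v\ne0$. Simple measures form a countable dense subset of $\cM$ for $\Wb$.

For a finite measure $\nu$ on $\R^d\times W$ with bounded support and a duration $t>0$, define $\theta_t(\nu)$ by
\[
\int f\,d\theta_t(\nu)=\frac1t\int f(x,tw)\,d\nu .
\]
We write $\theta_t(E,\sigma)$ when $\nu=1_E\,dx\otimes\sigma$. If $f$ is admissible for $\Wb$, then $w\mapsto f(x,tw)/t$ is $1$-Lipschitz and vanishes at $0$. Therefore
\begin{gather}
\Wb\big(\theta_t(dx\otimes\sigma_x+\nu'),\theta_t(dx\otimes\sigma'_x)\big)\le\int\Wb(\sigma_x,\sigma'_x)\,dx+\int\|w\|\,d\nu',\label{eq:fibre}\\
\Wb(\theta_t(\nu),\theta_{t'}(\nu))\le\frac{2|t-t'|}{t}\int\|w\|\,d\nu.\label{eq:time}
\end{gather}
Finally, let $\theta^N$ be $N^{d-1}$ times the image of $\theta$ under $(x,w)\mapsto(Nx,Nw)$. Then
\begin{equation}\label{eq:scale}
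\Wb(\theta^N,\theta'^N)=n\,\Wb(\theta,\theta'),\qquad\theta_\tau(E,\sigma)^N=\theta_{N\tau}(NE,\sigma).
\end{equation}

\section{The free and pinned problems on a cube}\label{sec:cell}

A \emph{leg} is an oriented polygonal path, possibly reduced to a point, together with a finite set of points on it, which it serves. If it goes from $x$ to $y$ and serves $m$ points, its order is $(x,y-x,m)$. A \emph{cover} of $P$ is a finite family $\Gamma$ of legs whose served sets partition $P$. Let $|\Gamma|$ be its total length and $\theta_\Gamma$ the list of its orders. The free functional is
\[
F(P,\theta)=\inf_{\Gamma\text{ cover of }P}J(\Gamma,\theta),\qquad J(\Gamma,\theta)=|\Gamma|+\Wb(\theta_\Gamma,\theta).
\]
It is invariant under simultaneous translations of $P$ and $\theta$, and
\begin{gather}
F(P\cup P',\theta+\theta')\le F(P,\theta)+F(P',\theta')\qquad\text{if }P\cap P'=\emptyset,\label{eq:sub}\\
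|F(P,\theta)-F(P',\theta')|\le A\,\#(P\triangle P')+\Wb(\theta,\theta').\label{eq:lip}
\end{gather}
Indeed, covers can be united, a new customer can be given a one-point leg, and deleting a customer lowers the load of one leg by one. Note also that $F(\emptyset,0)=0$.

Let $\cO=(x_i,v_i,r_i)_i$ be a list of orders. A \emph{pinned solution} for $(P,\cO)$ consists of one leg from $x_i$ to $x_i+v_i$ for each $i$, these legs serving disjoint subsets of $P$. If the $i$-th leg serves $m_i$ points, the cost of the solution is
\begin{equation}\label{eq:pinned}
\text{total length}+A\sum_i|m_i-r_i|+A\Big(\#P-\sum_im_i\Big).
\end{equation}
A \emph{chain} is a sequence of orders each of which starts where the previous one ends. It refines the order $(x,w)$ if it starts at $x$ and its $w$-components add up to $w$. A list $\cO'$ \emph{refines} $\cO$ if it is obtained by replacing each order of $\cO$ with a chain that refines it.

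\begin{lemma}\label{lem:pin}
Let $\cO'$ refine $\cO$.
\begin{enumerate}
\item From a cover $\Gamma$ of $P$ one obtains, by solving one minimum-cost matching problem, a pinned solution for $(P,\cO)$ of cost at most $J(\Gamma,\cO')$.
\item From a pinned solution for $(P,\cO)$ one obtains a cover $\Gamma'$ of $P$ such that $J(\Gamma',\cO)$ is at most the cost of that solution.
\end{enumerate}
In particular, $F(P,\cO)$ is the optimal pinned cost, and $F(P,\cO)\le F(P,\cO')$.
\end{lemma}

\begin{proof}
Take an optimal partial matching between $\theta_\Gamma$ and $\cO'$. If a leg with order $(x',v',m)$ is matched to $(x,v,r)$, extend it by the segments from $x$ to $x'$ and from $x'+v'$ to $x+v$. This adds at most $2|x-x'|+|v-v'|$ to its length, and its load penalty is $A|m-r|$. To an unmatched order $(x,w)$ assign a straight leg serving nobody, at cost $\|w\|$. Delete each unmatched leg, at cost $Am\le\|(v',m)\|$. We obtain a pinned solution for $\cO'$ of cost at most $J(\Gamma,\cO')$. Concatenating the legs along each chain does not increase \eqref{eq:pinned}, which proves (1).

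For (2), give each unserved customer a one-point leg, and match the $i$-th leg to the $i$-th order.
\end{proof}

To use Lemma~\ref{lem:pin} for the measures $\theta_t(Q,\sigma)$, we must approximate them by lists at two durations simultaneously.

\begin{lemma}\label{lem:lattice}
Let $\sigma$ be simple, let $s\ge1$ be a perfect square, let $t$ be a positive multiple of $s$, and let $Q$ be a cube of side $L\ge t$. There are explicit lists $\cO$ and $\cO'$, each of at most $C_\sigma|Q|$ orders, such that $\cO'$ refines $\cO$ and
\[
\Wb(\cO,\theta_t(Q,\sigma))+\Wb(\cO',\theta_s(Q,\sigma))\le C_\sigma|Q|\Big(\frac1{\sqrt s}+\frac tL\Big).
\]
The constant $C_\sigma$ depends only on $\sigma$, $A$ and $d$.
\end{lemma}

\begin{proof}
It suffices to treat $\sigma=a\delta_w$, where $a>0$, $w=(v,r)$ and $v\ne0$. Write $s=j^2$ and $t=Ms$. Choose a rational matrix $B$ with first column $v$ and $|\det B|=1/a$. For $i\in\Z^d$ put $p_i=B(ji_1,ji_2,i_3,\dots,i_d)$, and define
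\[
\Lambda=\{p_i:i\in\Z^d\},\qquad\Xi=\{p_i:\lfloor i_1/j\rfloor\equiv i_2 \bmod M\}.
\]
Translation by $sv$ raises $\lfloor i_1/j\rfloor-i_2$ by one, and translation by $jBe_2$ lowers it by one. Hence we have two disjoint decompositions
\begin{equation}\label{eq:two}
\Lambda=\bigcup_{l=0}^{M-1}(\Xi+lsv)=\bigcup_{l=0}^{M-1}(\Xi+ljBe_2).
\end{equation}
Let $\cO$ consist of the orders $(p,tw)$ with $p\in\Xi\cap Q$. Let $\cO'$ consist of the orders $(p+lsv,sw)$ with $p\in\Xi\cap Q$ and $0\le l<M$. Then $\cO'$ refines $\cO$.

The translates by $\Lambda$ of $D'=B([0,j)^2\times[0,1)^{d-2})$ tile $\R^d$. By the second decomposition in \eqref{eq:two}, so do the translates by $\Xi$ of $D=B([0,j)\times[0,Mj)\times[0,1)^{d-2})$. We have
\[
|D'|=s/a,\quad\operatorname{diam}D'\le Cs/j,\qquad|D|=t/a,\quad\operatorname{diam}D\le Ct/j .
\]
Thus $\theta_t(p+D,\sigma)$ is a probability measure within distance $Ct/j$ of $\delta_{(p,tw)}$. Let $E$ be the union of the tiles $p+D$ with $p\in\Xi\cap Q$. There are $a|E|/t$ of them, so $\Wb(\cO,\theta_t(E,\sigma))\le C|E|/j$. The set $E\triangle Q$ lies within distance $Ct$ of $\partial Q$, so it has volume at most $CtL^{d-1}$. The bound for $\cO$ now follows from \eqref{eq:fibre}.

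By the first decomposition in \eqref{eq:two}, the starting points of $\cO'$ are distinct points of $\Lambda$. They lie within distance $t|v|$ of $Q$, and they include every point of $\Lambda\cap Q$ farther than $t|v|$ from $\partial Q$. The same argument, with $D'$ in place of $D$, gives the bound for $\cO'$ and the bound on the number of orders.
\end{proof}

For $\sigma\in\cM$, let $\eta$ be a Poisson process of constant intensity $\rho_\sigma$, and put
\[
f_A(\sigma,t,L)=L^{-d}\,\EE F(\eta\cap Q_L,\theta_t(Q_L,\sigma)).
\]

\begin{proposition}\label{prop:cell}
The limits
\[
f_A(\sigma,t)=\lim_{L\to\infty}f_A(\sigma,t,L)=\inf_{L>0}f_A(\sigma,t,L),\qquad\Psi_A(\sigma)=\lim_{t\to\infty}f_A(\sigma,t)
\]
exist, and $|\Psi_A(\sigma)-\Psi_A(\sigma')|\le2\Wb(\sigma,\sigma')$.
\end{proposition}

\begin{proof}
Pack $Q_L$ with translates of $Q_{L_0}$. Apply \eqref{eq:sub}, and bound the uncovered part by \eqref{eq:lip}. This gives $\limsup_Lf_A(\sigma,t,L)\le f_A(\sigma,t,L_0)$ for every $L_0$, which is the first assertion. Coupling the two Poisson processes and using \eqref{eq:lip}, \eqref{eq:dens} and \eqref{eq:fibre}, we get
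\[
|f_A(\sigma,t,L)-f_A(\sigma',t,L)|\le2\Wb(\sigma,\sigma').
\]
It therefore remains to prove convergence in $t$ for simple $\sigma$.

If $t$ is a multiple of a square $s$, Lemmas~\ref{lem:pin} and~\ref{lem:lattice} together with \eqref{eq:lip} give, after letting $L\to\infty$,
\[
f_A(\sigma,t)\le f_A(\sigma,s)+C_\sigma s^{-1/2}.
\]
By \eqref{eq:time}, $|f_A(\sigma,t)-f_A(\sigma,t')|\le C|t-t'|/t$. Hence the upper limit as $t\to\infty$ can be computed along the multiples of any fixed $s$, and the lower limit can be computed along the squares. The last display shows that they agree.
\end{proof}

The functional $F$ is nondecreasing in $A$, and so is $\Psi_A$. We define
\[
\Psi(\sigma)=\lim_{A\to\infty}\Psi_A(\sigma).
\]

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}

We will apply Lemma~\ref{lem:lln} to countably many choices of $(H_n)$ and $\tilde\rho$, none of which involves the capacity. We work on the event of probability one where all these applications hold, \eqref{eq:bhh} holds, and the empirical measures of $\cX_n$ converge weakly to $\rho$. On this event the arguments below are valid for every $\kappa$, and along every subsequence with $k_n/N\to\kappa$.

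We first explain how to cut a plan $\pi$ into orders. By \eqref{eq:plan} and \eqref{eq:nu},
\begin{equation}\label{eq:load}
\rho_{\sigma_x}=\rho(x)\ \text{ for a.e.\ }x,\qquad r=0\ \ \nu^\perp\text{-a.e.}
\end{equation}
Extend schedules by constants outside $[0,1]$. Let $1/\tau$ be a positive integer and let $u\in[0,1]$. Denote by $\cR_\tau(\gamma,u)$ the chain of orders
\[
\big(x(a),\gamma(a+\tau)-\gamma(a)\big),\qquad a=(u+i)\tau,\quad i=-1,0,\dots,1/\tau-1 .
\]
It refines the order $(0,0,q(1))$. Let $\Theta_\tau=\iint_0^1\cR_\tau(\gamma,u)\,du\,d\pi$, so that
\[
\int f\,d\Theta_\tau=\frac1\tau\iint_{-\tau}^1f\big(x(a),\gamma(a+\tau)-\gamma(a)\big)\,da\,d\pi .
\]
Write $|_E$ for restriction to $E\times W$. For every Borel set $E$,
\begin{equation}\label{eq:cut}
\Wb\big(\Theta_\tau|_E,\theta_\tau(\nu|_E)\big)\le\omega(\tau):=\iint_{-\tau}^1\Big\|\frac{\gamma(a+\tau)-\gamma(a)}\tau-\dot\gamma(a)\Big\|\,da\,d\pi .
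\end{equation}
For fixed $A$ we have $\omega(\tau)\to0$ as $\tau\to0$, by dominated convergence.

\subsection{Lower bound}
We prove that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}V_{k_n}(P_n)/n\ge\Phi(\rho,\kappa).
\end{equation}
Pass to a subsequence along which $V_{k_n}(P_n)/n$ converges to its lower limit $V$. By \eqref{eq:pool}, $V$ is finite.

\emph{Step 1 (Compactness).}
Take an optimal solution. Its routes lie in the ball of radius $RN$. Two routes with at most $k_n/2$ customers each can be merged, so we may assume that there are at most $2n/k_n+1$ routes. Fix $T\ge1$. Cut each route after every length $TN$, and join both sides of each cut to the depot. The total length is multiplied by at most $1+2R/T$. There are now $O(N^{d-1})$ routes, each of length at most $(T+2R)N$.

Lift each route to $\R^d\times\R$ by letting the vehicle stop at each customer it serves while the last coordinate increases by one. Divide this curve by $N$ and parametrize it at constant speed on $[0,1]$. The resulting curves have a common Lipschitz bound. Let $\pi_n$ be $N^{1-d}$ times their counting measure, and define a measure $\lambda_n$ by
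\[
\int\varphi\,d\lambda_n=\iint_0^1\varphi(x(a))|\dot x(a)|\,da\,d\pi_n .
\]
Along a further subsequence, $\pi_n\to\pi$ and $\lambda_n\to\lambda$ weakly, and
\begin{equation}\label{eq:mass}
\lambda(\R^d)\le(1+2R/T)V .
\end{equation}
On our compact set of curves, $\gamma\mapsto\int\varphi(x)\dot q$ is continuous, and its $\pi_n$-integral is $\frac1n\sum_i\varphi(X_i)$. Since also $q(1)\le k_n/N$, we get $\pi\in\Pi(\rho,\kappa)$. For continuous $\varphi\ge0$, the map $\gamma\mapsto\int\varphi(x)|\dot x|$ is lower semicontinuous. Hence $\lambda$ dominates the first marginal of $|v|\nu$, and its singular part $\lambda^\perp$ satisfies
\begin{equation}\label{eq:sing}
\lambda^\perp(\R^d)\ge\int|v|\,d\nu^\perp .
\end{equation}

Finally, assign to each route a phase $u\in[0,1]$ in such a way that $N^{1-d}\sum\delta_{(\gamma,u)}\to\pi\otimes du$ weakly. Independent uniform phases have this property almost surely, by Hoeffding's inequality applied to a countable dense set of test functions. For every $\tau$ we then have
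\begin{equation}\label{eq:legs}
N^{1-d}\sum_{\text{routes}}\cR_\tau(\gamma,u)\to\Theta_\tau\quad\text{weakly.}
\end{equation}

\emph{Step 2 (Restriction to a cube).}
Fix $A$, a dyadic cube $Q$ and a simple $\sigma$. We claim that
\begin{equation}\label{eq:local}
\lambda(\overline Q)\ge|Q|\Psi_A(\sigma)-2\int_Q\Wb(\sigma_x,\sigma)\,dx-\int_{Q\times W}|v|\,d\nu^\perp .
\end{equation}
Let $H_n(P)=F(P\cap NQ,\theta_{N\tau}(NQ,\sigma))$. Apply Lemma~\ref{lem:lln} with $\tilde\rho=\rho_\sigma$ on $Q$ and $\tilde\rho=\rho$ elsewhere. Since $\EE H_n(\eta_n)\ge n|Q|f_A(\sigma,N\tau)$, we obtain from \eqref{eq:dens} and \eqref{eq:load} that
\begin{equation}\label{eq:Hlow}
\liminf_n\frac{H_n(P_n)}n\ge|Q|\Psi_A(\sigma)-\int_Q\Wb(\sigma_x,\sigma)\,dx .
\end{equation}

To bound $H_n(P_n)$ from above, cut each route at the times $(u+i)\tau$. Assign each customer to the leg whose time interval $[a,a+\tau)$ contains the beginning of its stop. The order of a leg is then $N$ times the corresponding order of $\cR_\tau(\gamma,u)$, up to an error of at most one in the load. For fixed $\tau$ there are $o(n)$ legs.

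Take cubes $Q''\Subset Q'\Subset Q$ concentric with $Q$, such that no $\Theta_\tau$ charges $\partial Q'\times W$. This excludes only countably many $Q'$. Let $\Gamma_n$ consist of the legs that start in $NQ'$. If $\tau$ is small, these legs stay in $NQ$ and serve every customer in $NQ''$. In particular $|\Gamma_n|\le n\lambda_n(Q)$. By \eqref{eq:legs} and \eqref{eq:scale}, $\Wb(\theta_{\Gamma_n},(\Theta_\tau|_{Q'})^N)=o(n)$. Using \eqref{eq:lip}, \eqref{eq:cut}, \eqref{eq:fibre} and \eqref{eq:load}, we find
\begin{multline*}
\limsup_n\frac{H_n(P_n)}n\le\lambda(\overline Q)+A\int_{Q\setminus Q''}\rho+\omega(\tau)+|Q\setminus Q'|\int\|w\|\,d\sigma\\
+\int_Q\Wb(\sigma_x,\sigma)\,dx+\int_{Q\times W}|v|\,d\nu^\perp .
\end{multline*}
Compare this with \eqref{eq:Hlow}, let $\tau\to0$, and then let $Q''$ exhaust the interior of $Q$. This proves \eqref{eq:local}.

\emph{Step 3 (Blow-up).}
Divide \eqref{eq:local} by $|Q|$ and let $Q$ shrink to $x$. By Lebesgue's differentiation theorem, for almost every $x$ and all simple $\sigma$,
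\[
\frac{d\lambda}{dx}(x)\ge\Psi_A(\sigma)-2\Wb(\sigma_x,\sigma).
\]
Letting $\sigma\to\sigma_x$ and then $A\to\infty$ gives $d\lambda/dx\ge\Psi(\sigma_x)$. With \eqref{eq:sing} and \eqref{eq:mass}, we conclude that $\Phi(\rho,\kappa)\le\cE(\pi)\le(1+2R/T)V$. Letting $T\to\infty$ proves \eqref{eq:lower}. It also shows that $\Phi(\rho,\kappa)<\infty$.

\subsection{Upper bound}
We give the construction in a form that will also serve for Theorem~\ref{thm:algorithm}. A \emph{scheme} consists of the following finite data:
\begin{itemize}
\item positive integers $A,s,L,b$, with $s$ a square and $L\ge s$;
\item finitely many disjoint dyadic cubes $Q$ of a common side $\ell$, a simple measure $\sigma_Q$ for each of them, and a rational $\tau\in(0,\ell]$;
\item finitely many chains $\cR_i$ with rational coordinates, each refining an order $(0,0,\kappa_i)$, and rational weights $a_i>0$.
\end{itemize}
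There are countably many schemes. Let $n$ be so large that $t=s\lfloor N\tau/s\rfloor$ is positive. A scheme produces a feasible solution for $(P_n,k)$ in four stages.

\begin{enumerate}
\item[(a)] Pack each $NQ$ with $\lfloor N\ell/L\rfloor^d$ cubes $K$ of side $L$, called cells. Let $\cO_K$ be the list given by Lemma~\ref{lem:lattice} for $K$ and $\sigma_Q$, with both durations equal to $s$. Solve the pinned problem exactly for $\cO_K$ and the first $b$ customers in $K$, or all of them if there are fewer. Give a one-point leg to every customer not yet served. This yields a cover $\Gamma_1$ of $P_n$.
\item[(b)] Let $\cO$ and $\cO'$ be the unions over $Q$ of the lists given by Lemma~\ref{lem:lattice} for $NQ$, $\sigma_Q$, $s$ and $t$. Use Lemma~\ref{lem:pin} to get a cover $\Gamma_2$ with $J(\Gamma_2,\cO)\le J(\Gamma_1,\cO')$.
\item[(c)] Let $\cR$ consist of $\lfloor a_iN^{d-1}\rfloor$ copies of the dilated chain $N\cR_i$, for each $i$. It refines a list of orders $(0,0,N\kappa_i)$. Use Lemma~\ref{lem:pin} to get a pinned solution for that list, of cost at most $J(\Gamma_2,\cR)$. Its legs are closed paths through the depot.
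\item[(d)] Let each of these paths keep at most $k$ of its customers, dropping as few as possible. Serve all remaining customers by tour partitioning, starting from a tour of at most twice the optimal length.
\end{enumerate}

\begin{proposition}\label{prop:upper}
For every $\kappa\in(0,\infty)$ and $\zeta>0$ there is a scheme such that, whenever $k_n/N\to\kappa$, its output has length at most $(\Phi(\rho,\kappa)+\zeta+o(1))\,n$.
\end{proposition}

\begin{proof}
Fix $\pi\in\Pi(\rho,\kappa)$ with $\cE(\pi)<\infty$, an integer $A$, and $\eps\in(0,1)$.

\emph{Step 1 (Choice of the scheme).}
The map $x\mapsto\sigma_x$ is measurable, with values in a separable space, and $\int\Wb(\sigma_x,0)\,dx<\infty$. Approximate it by a map taking finitely many simple values, and approximate the level sets of that map by unions of dyadic cubes. We obtain cubes $Q$ of a common side $\ell$ and simple measures $\sigma_Q$ such that
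\[
\int\Wb(\sigma_x,\tilde\sigma_x)\,dx\le\eps,\qquad\text{where }\tilde\sigma_x=\sum_Q1_Q(x)\sigma_Q .
\]
Put $\tilde\nu=dx\otimes\tilde\sigma_x$ and $\tilde\rho(x)=\rho_{\tilde\sigma_x}$. Then
\begin{equation}\label{eq:approx}
A\|\rho-\tilde\rho\|_{L^1}\le\eps,\qquad\sum_Q|Q|\Psi_A(\sigma_Q)\le\int\Psi(\sigma_x)\,dx+2\eps .
\end{equation}
Let $C_0=\sum_QC_{\sigma_Q}|Q|$. Choose $\tau\le\ell$, with $1/\tau$ an integer, such that $\omega(\tau)\le\eps$ and $C_0\tau/\ell\le\eps$.

The chains $\cR_\tau(\gamma,u)$ range over a bounded subset of a finite-dimensional space. Round their spatial vertices to a fine rational grid containing $0$. Multiply their loads by a factor slightly smaller than one and round them down to a fine grid. This gives finitely many rational chains $\cR_i$ with $\kappa_i<\kappa$, and rational weights $a_i$, such that $\Wb(\sum_ia_i\cR_i,\Theta_\tau)\le\eps$.

By Proposition~\ref{prop:cell} we can choose $s$, then $L$, then $b$, so that $C_0(s^{-1/2}+s/L)\le\eps$ and
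\begin{equation}\label{eq:choice}
\sum_Q|Q|\Big(f_A(\sigma_Q,s,L)+\frac{2A}{L^d}\,\EE(Z_Q-b)_+\Big)\le\sum_Q|Q|\Psi_A(\sigma_Q)+\eps .
\end{equation}
Here $Z_Q$ is a Poisson variable with mean $\rho_{\sigma_Q}L^d$.

\emph{Step 2 (Local cost).}
Let $\theta^*=\sum_Q\theta_s(NQ,\sigma_Q)$ and
\[
H_n(P)=\sum_Q\sum_{K\subseteq NQ}\Big(F(P\cap K,\theta_s(K,\sigma_Q))+2A(\#(P\cap K)-b)_+\Big)+A\,\#\Big(P\setminus\bigcup K\Big).
\]
By Lemma~\ref{lem:lattice}, the distances $\Wb(\cO_K,\theta_s(K,\sigma_Q))$ add up to at most $\eps n$. The cells cover $\bigcup NQ$ up to a volume $o(n)$. Hence Lemma~\ref{lem:pin} and \eqref{eq:lip} give
\[
J(\Gamma_1,\theta^*)\le H_n(P_n)+2\eps n+o(n).
\]
The function $H_n$ depends only on the scheme, and changes by at most $3A$ when a point is added. By Lemma~\ref{lem:lln}, \eqref{eq:approx} and \eqref{eq:choice},
\begin{equation}\label{eq:stagea}
J(\Gamma_1,\theta^*)\le\Big(\int\Psi(\sigma_x)\,dx+8\eps+o(1)\Big)n .
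\end{equation}

\emph{Step 3 (Global cost).}
We have $t/(N\tau)\to1$ and $t/(N\ell)\le\tau/\ell$. By Lemma~\ref{lem:lattice}, \eqref{eq:time} and \eqref{eq:scale},
\[
\Wb(\theta^*,\cO')+\Wb(\cO,\theta_\tau(\tilde\nu)^N)\le(2\eps+o(1))\,n .
\]
By \eqref{eq:fibre}, \eqref{eq:load}, \eqref{eq:cut} and the choice of the chains,
\[
\Wb(\theta_\tau(\tilde\nu)^N,\cR)\le\Big(\int|v|\,d\nu^\perp+3\eps+o(1)\Big)n .
\]
Stage (b) gives $J(\Gamma_2,\cR)\le J(\Gamma_1,\theta^*)+\Wb(\theta^*,\cO')+\Wb(\cO,\cR)$. Together with \eqref{eq:stagea}, this yields
\[
J(\Gamma_2,\cR)\le(\cE(\pi)+13\eps+o(1))\,n .
\]

\emph{Step 4 (Restoring feasibility).}
For large $n$ we have $N\kappa_i\le k_n$ for all $i$. By \eqref{eq:pinned}, the number of customers left to tour partitioning in stage (d) is then at most $J(\Gamma_2,\cR)/A\le\xi n$, where $\xi=(\cE(\pi)+14)/A$. By \eqref{eq:pool}, the output has length at most
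\[
\Big(\cE(\pi)+13\eps+\frac{2R\xi}\kappa+C\xi^{1-1/d}+o(1)\Big)n,
\]
with $C=C(d,R)$. It remains to take $\pi$ nearly optimal, $A$ large and $\eps$ small.
\end{proof}

Proposition~\ref{prop:upper} and \eqref{eq:lower} prove the convergence in Theorem~\ref{thm:critical}. The limit is positive by \eqref{eq:hrk} and \eqref{eq:bhh}.

\section{Proofs of Theorem~\ref{thm:daganzo} and Corollary~\ref{cor:all}}\label{sec:daganzo}

We first introduce a local version of $\Delta_k$. In this section $A>0$ is real. Let $E\subseteq\R^d$ be convex and let $u$ be a $1$-Lipschitz function. A \emph{trip} in $E$ is a leg contained in $E$, serving $m\le k$ customers, with a marked point $p$ on it called its tip. If the trip goes from $x$ to $y$ and has length $l$, its cost is
\begin{equation}\label{eq:trip}
c=\big[l+u(x)+u(y)-2u(p)\big]+\frac2k\sum_{z\text{ served}}|u(p)-u(z)|+A(k-m).
\end{equation}
Consider families of trips in $E$ that serve disjoint subsets of $P\cap E$. Let $G_E(P,u)=G^{k,A}_E(P,u)$ be the infimum of their total cost, plus $A$ for each unserved point of $P\cap E$. The bracket in \eqref{eq:trip} is nonnegative, so $0\le G_E(P,u)\le A\,\#(P\cap E)$. Moreover $G_E$ changes by at most $A$ when a point is added.

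\begin{lemma}\label{lem:bracket}
Let $(K_i)$ be finitely many disjoint cubes in $E$, and let $U_h$ be the set of points within distance $h>0$ of $\bigcup_i\partial K_i$. Then
\begin{align}
G_E(P,u)&\le\sum_iG_{K_i}(P,u)+A\,\#\Big(P\cap E\setminus\bigcup_iK_i\Big),\label{eq:Gsub}\\
\sum_iG_{K_i}(P,u)&\le\Big(1+\frac{2Ak}h\Big)G_E(P,u)+2A\,\#(P\cap U_h).\label{eq:Gsup}
\end{align}
For a cube $K$ and two $1$-Lipschitz funct$u,u'$,
\begin{equation}\label{eq:Gu}
|G_K(P,u)-G_K(P,u')|\le\frac8k\,\osc_K(u-u')\,\#(P\cap K).
\end{equation}
\end{lemma}

\begin{proof}
Uniting families of trips gives \eqref{eq:Gsub}.

For \eqref{eq:Gsup}, let $z$ be served by a trip, and suppose by symmetry that it comes before the tip. Then
\[
l\ge u(z)-u(x)+|z-p|+u(p)-u(y).
\]
So $|z-p|$ is at most the bracket in \eqref{eq:trip} plus $|u(p)-u(z)|$. Summing over $z$ gives $\sum_z|z-p|\le kc$. Consequently, in a family of total cost $G$, at most $kG/h$ customers are farther than $h$ from their tip.

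Delete the trips whose tip lies in none of the cubes. Replace each trip whose tip lies in $K_i$ by the polygon through its tip and its customers in $K_i$, taken in the same order. The bracket does not increase, because $u$ is $1$-Lipschitz. Each customer separated from its tip by some $\partial K_i$ creates new penalties of at most $2A$, and there are no other new penalties. Such a customer lies in $U_h$ or is farther than $h$ from its tip. This proves \eqref{eq:Gsup}.

Deleting a trip with $m<k/2$ lowers the total cost. In $K$ we may thus restrict to families of at most $2\,\#(P\cap K)/k$ trips. Replacing $u$ by $u'$ changes the cost of each by at most $4\osc_K(u-u')$, and \eqref{eq:Gu} follows.
\end{proof}

Write $G^{k,A}(P)=G^{k,A}_{\R^d}(P,|\cdot|)$.

\begin{lemma}\label{lem:compare}
For $k\le k'$, and with $C=C(d,R)$,
\begin{gather}
G^{k,A}(P_n)\le\Delta_k(P_n)+A\,\#(P_n\cap B_{Ak}),\label{eq:GD}\\
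\frac{\Delta_k(P_n)}n\le\frac{k'}k\,\frac{G^{k',A}(P_n)}n+C\Big(\frac{k'-k}{k'}+\frac{k'}{k'-k+1}\,\frac{G^{k',A}(P_n)}{An}\Big)^{1-1/d}.\label{eq:DG}
\end{gather}
\end{lemma}

\begin{proof}
Take a route of an optimal solution. Remove its two edges at the depot, and let the tip $p$ be its customer farthest from the depot. The contribution of this route to $\Delta_k$ is
\[
\big[l+|x|+|y|-2|p|\big]+\frac2k\sum_z(|p|-|z|)+\frac{2|p|}k(k-m).
\]
This is at least \eqref{eq:trip} if $|p|\ge Ak/2$. Otherwise we leave the customers of the route unserved, and they all lie in $B_{Ak}$. This gives \eqref{eq:GD}.

Conversely, take a family of trips of total cost $G$ for the capacity $k'$. If a trip has $m\ge k$, keep exactly $k$ of its customers and join its ends to the depot. The length of this route minus the radial cost of these $k$ customers is at most $(k'/k)c$. At most $(k'-k)n/k'$ customers are dropped in this way. A trip with $m<k$ pays a penalty of at least $A(k'-k+1)$. So the customers of such trips, together with the unserved ones, number at most $k'G/(A(k'-k+1))$. We bound $\Delta_k$ of all the remaining customers by \eqref{eq:pool} and obtain \eqref{eq:DG}.
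\end{proof}

We now prove Theorem~\ref{thm:daganzo}.

\emph{Step 1 (Constant density, uniformly in $k$).}
Let $\eta$ be a Poisson process of intensity $\lambda$, let $e$ be a unit vector, and put $g(\lambda,e,L)=L^{-d}\,\EE G^{k,A}_{Q_L}(\eta,\langle e,\cdot\rangle)$. The expectation is unchanged if the cube is translated, or if the cube and $e$ are rotated together.

Pack a large cube, of any orientation, with translates of $Q_L$. By \eqref{eq:Gsub}, $\limsup_{L'}g(\lambda,e',L')\le g(\lambda,e,L)$ for all unit vectors $e,e'$. Hence $g^{k,A}(\lambda)=\lim_Lg(\lambda,e,L)$ exists and does not depend on $e$. Applying \eqref{eq:Gsup} to a large cube, with $h=\sqrt{kL}$, we obtain
\begin{equation}\label{eq:rate}
0\le g(\lambda,e,L)-g^{k,A}(\lambda)\le C(d,A)\,\lambda\sqrt{k/L}\qquad\text{for }L\ge k .
\end{equation}
The function $g^{k,A}$ is $A$-Lipschitz and vanishes at $0$. Set $g_{k,A}=g^{k,A}(1)$, which is nondecreasing in $A$. Dilating space by $\lambda^{1/d}$ shows that
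\begin{equation}\label{eq:hom}
g^{k,A}(\lambda)=\lambda^{1-1/d}\,g_{k,A\lambda^{1/d}}\qquad\text{for }\lambda>0.
\end{equation}

\emph{Step 2 (General density).}
We claim that for fixed $A$ and $k_n=o(N)$, almost surely and in mean,
\begin{equation}\label{eq:Glimit}
\frac{G^{k_n,A}(P_n)}n-\int g^{k_n,A}(\rho(x))\,dx\to0 .
\end{equation}
By Lemma~\ref{lem:lln} and the Lipschitz bound on $g^{k,A}$, it suffices to prove the corresponding statement for $\EE G^{k_n,A}(\eta_n)$, when $\tilde\rho$ is constant on each of finitely many disjoint cubes $Q$ and zero elsewhere. We may take these cubes at positive distance from the origin.

Fix $M\ge1$ and pack each $NQ$ with cubes of side $L=Mk_n$. This leaves a volume $o(n)$ uncovered. On each small cube, $|\cdot|$ differs from a linear function with unit gradient by a function of oscillation $O(L^2/N)=o(k_n)$. Lemma~\ref{lem:bracket} with $h=\sqrt M\,k_n$, together with \eqref{eq:rate}, gives
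\[
\limsup_n\Big|\frac{\EE G^{k_n,A}(\eta_n)}n-\int g^{k_n,A}(\tilde\rho)\Big|\le C(d,A,\tilde\rho)\,M^{-1/2}.
\]
Letting $M\to\infty$ proves \eqref{eq:Glimit}.

We also have $\#(P_n\cap B_{Ak_n})=o(n)$ almost surely. So \eqref{eq:GD} and \eqref{eq:pool} bound $\limsup_nG^{k_n,A}(P_n)/n$ by a constant that does not depend on $A$.

\emph{Step 3 (Fixed capacity).}
Define $\alpha_k=\sup_Ag_{k,A}$. By \eqref{eq:Glimit} and Lemma~\ref{lem:compare} with $k'=k$, almost surely every limit point of $\Delta_k(P_n)/n$ lies between
\[
\int g^{k,A}(\rho)\qquad\text{and}\qquad\int g^{k,A}(\rho)+C(k/A)^{1-1/d}.
\]
As $A\to\infty$, both bounds tend to $\alpha_k\int\rho^{1-1/d}$, by \eqref{eq:hom} and monotone convergence.

\emph{Step 4 (Growing capacity).}
Put
\[
\underline\alpha=\sup_A\liminf_{k\to\infty}g_{k,A},\qquad\overline\alpha=\sup_A\limsup_{k\to\infty}g_{k,A}.
\]
Let $k_n\to\infty$ with $k_n=o(N)$, and let $k_n'/k_n\to1+\eps$ with $\eps\in(0,1)$. Lemma~\ref{lem:compare} and \eqref{eq:Glimit} give, almost surely,
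\begin{multline}\label{eq:sandwich}
\int g^{k_n,A}(\rho)-o(1)\le\frac{\Delta_{k_n}(P_n)}n\\
\le(1+\eps)\int g^{k_n',A}(\rho)+C\Big(\eps+\frac1{A\eps}\Big)^{1-1/d}+o(1).
\end{multline}
The same bounds hold for the mean. Use \eqref{eq:hom} and Fatou's lemma in both directions, the integrands being bounded by $A\rho$. Then let $A\to\infty$ and $\eps\to0$. We find that all limit points of $\Delta_{k_n}(P_n)/n$ lie between $\underline\alpha\int\rho^{1-1/d}$ and $\overline\alpha\int\rho^{1-1/d}$. It remains to prove that $\overline\alpha\le\underline\alpha$.

For this, let $\rho$ be uniform on the unit cube. By Theorem~\ref{thm:critical}, $\EE\Delta_k(P_n)/n$ has a limit $\delta(\kappa)\in[0,\beta]$ when $k/N\to\kappa\in(0,\infty)$. Fix $\kappa_i\downarrow0$ such that $\delta(\kappa_i)$ converges, and call the limit $\delta_0$. Given any infinite set $I$ of positive integers, we can choose $k_i\in I$ increasing so fast that, with $n_i=\lceil(k_i/\kappa_i)^d\rceil$,
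\[
\big|\EE\Delta_{k_i}(P_{n_i})/n_i-\delta(\kappa_i)\big|\le1/i .
\]
Then \eqref{eq:sandwich} applies along $(n_i,k_i)$, and the mean of its middle term tends to $\delta_0$.

Fix $A$. First take for $I$ a set along which $g_{k,A}$ tends to its upper limit. The first inequality in \eqref{eq:sandwich} gives $\limsup_kg_{k,A}\le\delta_0$. Next take a sequence of integers $k'$ along which $g_{k',A}$ tends to its lower limit, and let $I$ consist of the numbers $\lfloor k'/(1+\eps)\rfloor$. The second inequality gives
\[
\delta_0\le(1+\eps)\underline\alpha+C\Big(\eps+\frac1{A\eps}\Big)^{1-1/d}.
\]
Letting $A\to\infty$ and then $\eps\to0$, we obtain $\overline\alpha\le\delta_0\le\underline\alpha$. We call the common value $\alpha_\infty$.

\emph{Step 5 (The constants).}
Keep $\rho$ uniform on the unit cube. Choose increasing $n_k\ge k^{2d}$ with $|\EE\Delta_k(P_{n_k})/n_k-\alpha_k|\le1/k$. Step~4, applied along this sequence, shows that $\alpha_k\to\alpha_\infty$. The bound $\alpha_k\le\beta$ follows from \eqref{eq:hrk} and \eqref{eq:bhh}.

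Positivity follows from a nearest-neighbour bound in the spirit of \cite{BDO,MZ}. For a customer $z$, let $D(z)$ be its distance to the nearest other point of $P_n\cup\{0\}$. List the customers $z_1,\dots,z_m$ of a route by decreasing norm. The length of the route is at least $2|z_1|$. Shortcutting it to $z_1,\dots,z_j$ shows that, for $2\le j\le m$, the length is also at least $2|z_j|+\frac12\sum_{i\le j}D(z_i)$. Averaging over $j$, we get for $m\ge2$
\[
\text{length}-\frac2k\sum_{j=1}^m|z_j|\ge\frac14\sum_{i\le\lceil m/2\rceil}D(z_i).
\]
If $k\ge2$, this also holds for $m=1$. Hence $4\Delta_k(P_n)$ is at least the sum of $D$ over some set of at least $n/2$ customers. For a small $a=a(d)>0$, the expected number of customers with $D(z)\le a$ is at most $n/4$. So $\alpha_k\ge a/16$ for all $k\ge2$, including $k=\infty$. This completes the proof of Theorem~\ref{thm:daganzo}.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
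For $\kappa=0$ the convergence is Theorem~\ref{thm:daganzo}. For $0<\kappa<\infty$ it is Theorem~\ref{thm:critical}, with $\delta_\rho(\kappa)=\Phi(\rho,\kappa)-\frac2\kappa\int|x|\rho$. For $\kappa=\infty$ it follows from \eqref{eq:hrk} and \eqref{eq:bhh}.

To prove continuity, let $\kappa_i\to\kappa$ in $[0,\infty]$. We can choose increasing $n_i$, and $k_i\to\infty$, such that $k_i/n_i^{1/d}\to\kappa$ and $|\EE\Delta_{k_i}(P_{n_i})/n_i-\delta_\rho(\kappa_i)|\le1/i$. The convergence just proved, applied along this sequence, gives $\delta_\rho(\kappa_i)\to\delta_\rho(\kappa)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:algorithm}}\label{sec:algorithm}

We use the following theorem of Arora \cite{Ar}. For fixed $d$ and any $c>1$, a tour through $n$ points of length at most $1+1/c$ times the optimum can be found deterministically in time $O(n^{d+1}(\log n)^{O(c^{d-1})})$. Taking $c=\log\log n$, we obtain a polynomial-time version of tour partitioning whose output has length at most
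\begin{equation}\label{eq:itp}
\Rad_k(P)+(1+o(1))\TSP(P).
\end{equation}

For a fixed scheme, stage (a) consists of $O(n)$ exhaustive searches of bounded size. Stages (b) and (c) each require a minimum-cost matching of $O(n)$ explicit objects, which takes $O(n^3)$ operations. Stage (d) is tour partitioning. The implied constants depend on the scheme, but the exponents do not. So there is $c_d$ such that every fixed scheme terminates within $n^{c_d}$ steps once $n$ is large enough.

To avoid having to know the right scheme, we use a simple form of universal search \cite{Le}. Encode schemes by binary strings. Given $P$ with $n$ points and the capacity $k$, the algorithm dilates $P$ by $N$ and runs every scheme with a code of length at most $\log_2n$, stopping each after $n^{c_d}$ steps. It also runs tour partitioning. It returns the shortest solution found, scaled back. The total time is polynomial, and the output is always feasible.

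We work on the event fixed in Section~\ref{sec:critical}. If the conclusion failed, there would be a subsequence, and capacities $k_n$ with $k_n/N\to\kappa\in[0,\infty]$, along which the ratio stays above some number larger than one.

If $0<\kappa<\infty$, this contradicts \eqref{eq:lower} and Proposition~\ref{prop:upper}, because every fixed scheme is eventually run to completion and $\Phi(\rho,\kappa)>0$. If $\kappa=0$, then $\TSP(P_n)=o(\Rad_{k_n}(P_n))$. If $\kappa=\infty$, then $\Rad_{k_n}(P_n)=o(\TSP(P_n))$ by \eqref{eq:bhh}. In these two cases \eqref{eq:itp} and the lower bound in \eqref{eq:hrk} show that the ratio tends to one, which is again a contradiction. This proves Theorem~\ref{thm:algorithm}.

\begin{thebibliography}{99}

\bibitem{AG} {\sc Altinkemer, K., and Gavish, B.} Heuristics for delivery problems with constant error guarantees. {\em Transportation Sci. 24} (1990), 294--297.

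\bibitem{AGT} {\sc Ambrosio, L., Goldman, M., and Trevisan, D.} On the quadratic random matching problem in two-dimensional domains. {\em Electron. J. Probab. 27} (2022).

\bibitem{Ar} {\sc Arora, S.} Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. {\em J. ACM 45} (1998), 753--782.

\bibitem{BB} {\sc Barthe, F., and Bordenave, C.} Combinatorial optimization over two random point sets. In {\em S\'eminaire de Probabilit\'es XLV}. Springer, 2013, pp.~483--535.

\bibitem{BHH} {\sc Beardwood, J., Halton, J.~H., and Hammersley, J.~M.} The shortest path through many points. {\em Proc. Cambridge Philos. Soc. 55} (1959), 299--327.

\bibitem{BDO} {\sc Bompadre, A., Dror, M., and Orlin, J.~B.} Probabilistic analysis of unit-demand vehicle routeing problems. {\em J. Appl. Probab. 44} (2007), 259--278.

\bibitem{CJS} {\sc Carlier, G., Jimenez, C., and Santambrogio, F.} Optimal transportation with traffic congestion and Wardrop equilibria. {\em SIAM J. Control Optim. 47} (2008), 1330--1350.

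\bibitem{Da} {\sc Daganzo, C.~F.} The distance traveled to visit $N$ points with a maximum of $C$ stops per vehicle: an analytic model and an application. {\em Transportation Sci. 18} (1984), 331--350.

\bibitem{DR} {\sc Dantzig, G.~B., and Ramser, J.~H.} The truck dispatching problem. {\em Management Sci. 6} (1959), 80--91.

\bibitem{DM} {\sc Das, A., and Mathieu, C.} A quasipolynomial time approximation scheme for Euclidean capacitated vehicle routing. {\em Algorithmica 73} (2015), 115--142.

\bibitem{FG} {\sc Figalli, A., and Gigli, N.} A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions. {\em J. Math. Pures Appl. 94} (2010), 107--130.

\bibitem{FM} {\sc Fonseca, I., and M\"uller, S.} Quasi-convex integrands and lower semicontinuity in $L^1$. {\em SIAM J. Math. Anal. 23} (1992), 1081--1098.

\bibitem{GMP} {\sc Gladbach, P., Maas, J., and Portinale, L.} Stochastic homogenisation of nonlinear minimum-cost flow problems. Preprint (2024).

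\bibitem{HRK} {\sc Haimovich, M., and Rinnooy Kan, A.~H.~G.} Bounds and heuristics for capacitated routing problems. {\em Math. Oper. Res. 10} (1985), 527--542.

\bibitem{HW} {\sc Huesmann, M., and Wachtel, A.} Asymptotic transportation cost of the optimal matching subject to different boundary conditions. arXiv:2611.17066 (2026).

\bibitem{Ka} {\sc Karp, R.~M.} Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane. {\em Math. Oper. Res. 2} (1977), 209--224.

\bibitem{Le} {\sc Levin, L.~A.} Universal sequential search problems. {\em Problems Inform. Transmission 9} (1973), 265--266.

\bibitem{MZ} {\sc Mathieu, C., and Zhou, H.} Iterated tour partitioning for Euclidean capacitated vehicle routing. {\em Random Structures Algorithms 62} (2023).

\bibitem{NZ} {\sc Nie, Z., and Zhou, H.} Euclidean capacitated vehicle routing in random setting: a $1.55$-approximation algorithm. Preprint (2023).

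\bibitem{St} {\sc Steele, J.~M.} {\em Probability Theory and Combinatorial Optimization}. SIAM, 1997.

\bibitem{Yu} {\sc Yukich, J.~E.} {\em Probability Theory of Classical Euclidean Optimization Problems}. Springer, 1998.

\end{thebibliography}
\end{document}
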